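\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\trace}{\mathrm{tr}\,}

\begin{document}

\title{Dynamical reduction in the presence of forces: localization, loss of memory and the fate of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of the QMUPL collapse model for Hamiltonians which are not quadratic. For all potentials with bounded second derivatives, and for all $N$-body Coulomb systems, we prove that the wave function stays localized in phase space and forgets its initial condition exponentially fast. In the first case we bound the spreads explicitly, for all times and all initial states, and derive the amplification mechanism. In the second case we show that every atom or molecule breaks up, and that every initial state converges almost surely, at a polynomial rate, to a Gaussian of fixed spread. No smallness of the forces is assumed.
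\end{abstract}

\section{Collapse, forces and large times}

A collapse model can account for the classical world only if wave functions, once localized, remain so. For a free body this is well understood. Real bodies, however, feel forces, and a non-linear force can stretch a wave packet, bend it and split it. Gaussians are then no longer solutions, and the exact formulas behind the theory of the free particle are lost. Does the collapse still prevail?

Bassi's review \cite{bassi} gives the localization estimates for an {\it isolated} body in Di\'osi's QMUPL model \cite{diosi}. Its Sec.~6.1 then asks which other Hamiltonians drive initial states to a common state of finite spread, whether the physically important ones do, how fast this happens, and whether heavier bodies collapse sooner.

The sharpest answers known to us concern quadratic Hamiltonians. Gaussian solutions were analyzed in \cite{bs,b05}. The convergence of the general free solution to a Gaussian was studied by Kolokoltsov \cite{k95}, and a complete proof was given by Bassi, D\"urr and Kolb \cite{bdk}. Kolokoltsov also initiated the scattering theory for a particle in a decaying potential; see \cite{k95} and the recent survey \cite{k26}. Bauer, Bernard and Jin \cite{bbj} treated motion in a potential in a strong measurement limit.

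A second line of research concerns quantum trajectories in finite dimension. Maassen and K\"ummerer \cite{mk} showed that these purify unless there are {\it dark subspaces}, on which the measurement yields no information. Exponential rates were proved in \cite{bfpp,bagg}. These arguments use the compactness of the state space, and Girotti and Vitale \cite{gv} showed that the criterion fails in infinite dimension.

Here we leave the quadratic class, at fixed values of all physical constants, and prove three properties.
\begin{itemize}
\item Wave functions become and remain {\it localized}, with bounds independent of the initial state.
\item All initial states approach {\it one and the same} state, determined by the noise, exponentially fast.
\item For any number of particles with Coulomb interactions, the state approaches a {\it Gaussian} with the same spreads as for free particles.
\end{itemize}
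We know of no earlier proof of these properties for general non-linear forces or for Coulomb systems.

\section{The QMUPL model and its asymptotic properties}

A coordinate of mass $m_j$ has collapse strength $\lambda_j=\lambda_0m_j/m_0$, with $m_0$ the nucleon mass. We measure time in units of $\tau=\sqrt{m_0/\hbar\lambda_0}$, the $j$-th coordinate in units of $(\lambda_j\tau)^{-1/2}$, and energy in units of $\hbar/\tau$. The model then takes the following form.

\begin{description}
\item[States.] These are unit vectors of ${\mathcal H}=L^2(\RR^n)$, where $n$ counts all coordinates. Scalar products are linear in the second entry.

\item[Evolution.] With $H=p^2/2+V(q)$,
\begin{equation}\label{nl}
d\psi_t=\left[-iH\,dt+(q-\langle q\rangle_t)\cdot dW_t-\tfrac12|q-\langle q\rangle_t|^2dt\right]\psi_t .
\end{equation}
As usual \cite{bdk,hol}, this is solved through the linear equation
\begin{equation}\label{lin}
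d\phi_t=G\phi_t\,dt+q\phi_t\cdot d\xi_t,\qquad G=-iH-\tfrac12q^2,\qquad \phi_0=\psi ,
\end{equation}
where $\xi$ is the canonical process on path space, with filtration ${\mathcal F}_t$, under the Wiener measure $\QQ$. We write $\phi_t=M_t\psi$. The physical probability $\PP_\psi$ has density $\|\phi_t\|^2$ with respect to $\QQ$ on ${\mathcal F}_t$. The physical state is $\psi_t=\phi_t/\|\phi_t\|$, and $dW_t=d\xi_t-2\langle q\rangle_tdt$.

\item[Forces.] The potential is $V=V_1+V_2$, both terms real, with $V_2$ measurable and $|V_2|\le w$. One of the following holds.

(L) $V_1\in C^2$, its Hessian has operator norm at most $K$, and $w=B$ is constant.

(C) $V_1=0$, and $w(x)=B+\sum_ac_a|\pi_ax-b_a|^{-1}$. The sum is finite, $c_a>0$, $b_a\in\RR^3$, and $\pi_a:\RR^n\to\RR^3$ is linear with $\pi_a\pi_a^{T}=1$.
\end{description}

Class (L) contains all quadratic potentials, pendula, double wells of quadratic growth, and bounded barriers. Class (C) contains all atoms and molecules, with fixed or moving nuclei. We put $Z=\sum_ac_a$, with $Z=0$ in case (L) and $K=0$ in case (C). Unless otherwise stated, constants $C$ depend only on $n,K,B,Z$.

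Let $\sigma_q^2$ and $\sigma_p^2$ be the variances of $q$ and $p$ in the normalized state, summed over the coordinates. We use the two cones
\[
{\mathcal S}_r=\{\phi:\sigma_q^2+\sigma_p^2\le r\}\cup\{0\},\qquad
{\mathcal G}=\{c\,e^{-(1-i)|x|^2/2+b\cdot x}:c\in{\bf C},\ b\in{\bf C}^n\}.
\]
We also put $\|\psi\wedge\chi\|^2=\|\psi\|^2\|\chi\|^2-|\langle\psi,\chi\rangle|^2$. For unit vectors, $\|\psi\wedge\chi\|$ is the trace distance between the two states.

\begin{theorem}[Localization]\label{t1}
Let $\psi$ be any initial state.

(a) If $V_2=0$, $t>0$ and $s=\min\{t,1,K^{-1/2}\}$, then
\begin{equation}\label{spread}
\EE_\psi[\sigma_q^2(t)]\le\frac{18\,n}{s},\qquad \EE_\psi[\sigma_p^2(t)]\le\frac{212\,n}{s^3}.
\end{equation}

(b) In both classes, $\EE_\psi[\dist(\psi_t,{\mathcal S}_r)^2]\le Cr^{-1/4}$ for all $t\ge1$ and $r\ge1$.
\end{theorem}

\begin{theorem}[Loss of memory]\label{t2}
In both classes there is $\gamma=\gamma(n,K,B,Z)>0$ such that
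\begin{equation}\label{wedge}
\EE_\QQ\|M_t\psi\wedge M_t\chi\|\le Ce^{-\gamma t}\|\psi\wedge\chi\|\qquad(\psi,\chi\in{\mathcal H},\ t\ge0).
\end{equation}
There is an adapted process of unit vectors $\Phi_t(\xi)$, independent of the initial state, such that for every $\psi$ and every $\gamma'<\gamma$
\begin{equation}\label{univ}
\|\psi_t\wedge\Phi_t\|=O(e^{-\gamma't})\qquad\PP_\psi\mbox{-almost surely}.
\end{equation}
If $V_2=0$, any prescribed $\gamma<1$ is allowed, with $C=C(n,\gamma)$, provided $K\le K_0(n,\gamma)$ for some $K_0>0$.
\end{theorem}

\begin{theorem}[Coulomb systems]\label{t3}
Let $V$ be of class (C) with $B=0$. For every initial state $\psi$ and all $t\ge3$,
\begin{equation}\label{ion}
\int_t^{t+1}\EE_\psi\|w\psi_r\|^2\,dr\le\frac{C}{t^3},\qquad\qquad
\EE_\psi[\dist(\psi_t,{\mathcal G})^2]\le\frac{C\log^2t}{t^3}.
\end{equation}
Moreover $\dist(\psi_t,{\mathcal G})=O(t^{-\alpha})$ $\PP_\psi$-almost surely, for every $\alpha<1$.
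\end{theorem}

\section{Dynamical reduction and random unitary evolutions}

Replacing $d\xi$ by $i\,d\xi$ in (\ref{lin}) gives a unitary evolution with the same master equation. This device is familiar in collapse theory \cite{ab}. We use it at the level of wave functions, and it also provides a construction of $M_t$ for our potentials. General existence theorems are in \cite{hol,fm,her}.

Throughout, $N=1+p^2+q^2$, and $\|\cdot\|_\QQ$ is the norm of $L^2(\QQ;{\mathcal H})$. A superscript $0$ means that $V_2$ is switched off.

\subsection{The unitary evolution}

For a continuous path $\eta$ with $\eta_0=0$, let $\tilde U^\eta_{t,s}$ be the propagator of $H^\eta_t=(p+\eta_t)^2/2+V$, and put
\[
U^\eta_{t,s}=e^{i\eta_t\cdot q}\,\tilde U^\eta_{t,s}\,e^{-i\eta_s\cdot q},\qquad U^\eta_t=U^\eta_{t,0}.
\]
This describes the motion under an extra force $\dot\eta$, and depends only on the increments of $\eta$ on $[s,t]$. We often omit the label $\eta$.

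For $V_2=0$, the operators $H^\eta_tN^{-1}$ and $[N,H^\eta_t]N^{-1}$ are bounded and norm continuous in $t$. The second has norm at most $C(1+|\eta_t|)$. Under these conditions Kato's theorem \cite{kato} gives a unitary propagator which preserves $D(N)$, with
\begin{equation}\label{reg}
\|N\tilde U^0_t\psi\|\le\exp\Big(C\int_0^t(1+|\eta_r|)\,dr\Big)\|N\psi\| .
\end{equation}
In class (C) one has explicitly
\begin{equation}\label{shift}
|U^0_t\psi|^2(x)=|e^{-itp^2/2}\psi|^2(x-I_t),\qquad I_t=\int_0^t\eta_r\,dr .
\end{equation}

We claim that, in both classes and uniformly in $\eta$ and $s$,
\begin{equation}\label{smooth}
\int_s^{s+1}\|wU^0_{t,s}\psi\|^2dt\le\kappa^2\|\psi\|^2,\qquad
\int_s^{s+1}\|wU_{t,s}\psi\|^2dt\le\kappa^2\|\psi\|^2,
\end{equation}
with $\kappa=\kappa(B,Z)$. The first bound is trivial for constant $w$. For a Coulomb term we use the endpoint Strichartz estimate in Lorentz spaces \cite[Theorem 10.1]{kt} and H\"older's inequality, which in $\RR^3$ read
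\[
\|e^{-itp^2/2}\psi\|_{L^2_tL^{6,2}_x}\le C\|\psi\|,\qquad \|fg\|_{L^2}\le C\|f\|_{L^{3,\infty}}\|g\|_{L^{6,2}} .
\]
Apply them in the variable $\pi_ax$. The free evolution in the orthogonal variables is unitary and commutes with the weight. The shift in (\ref{shift}) does not change the $L^{3,\infty}$ norm of the weight. This proves the first bound.

Now construct $U$ from the first of the Duhamel formulas
\begin{equation}\label{duh}
U_{t,s}-U^0_{t,s}=-i\int_s^tU^0_{t,r}V_2U_{r,s}\,dr=-i\int_s^tU_{t,r}V_2U^0_{r,s}\,dr .
\end{equation}
By Minkowski's inequality, the resulting equation for $wU_{t,s}\psi\in L^2([s,s+\delta];{\mathcal H})$ is a contraction when $\kappa\sqrt\delta\le1/2$. The solution conserves the norm because $V_2$ is real. Iterating, and enlarging $\kappa$, gives the second bound in (\ref{smooth}). Solving backwards in time gives unitarity and, on taking adjoints, the second formula in (\ref{duh}).

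\subsection{Back to the collapse equation}

Take $\eta=\xi$. By It\^o's product rule, $u_t=U_t\psi$ satisfies $du=Gu\,dt+iqu\cdot d\xi$ when tested against Schwartz functions. Let $\Gamma$ be the unitary operator on $L^2(\QQ)$ which multiplies the $k$-th Wiener chaos by $i^k$. It preserves adaptedness, and
\[
\Gamma\int f\cdot d\xi=i\int\Gamma f\cdot d\xi,\qquad \Gamma e(g)=e(ig),\qquad e(g)=\exp\Big(\int g\cdot d\xi-\tfrac12\int g\cdot g\,dt\Big),
\]
for adapted $f$ and deterministic complex $g$. Hence
\begin{equation}\label{MU}
M_{t,s}\psi=\Gamma^{-1}(U_{t,s}\psi)
\end{equation}
solves (\ref{lin}) from time $s$, in the same weak sense.

This is the only adapted weak solution with locally bounded $\|\phi_t\|_\QQ$. Indeed, for a real step function $g$, the vector $v_t=\EE_\QQ[e(ig)\phi_t]$ solves $\dot v=(G+ig\cdot q)v$ weakly, and these vectors determine $\phi_t$. By the Lumer--Phillips theorem, applied to the adjoint on Schwartz space, $v$ is unique if $(1-G-ig\cdot q)u=0$ has no non-zero distributional solution in $L^2$ for constant $g$. Such a $u$ is in $H^1_{\rm loc}$, by Hardy's inequality and duality. Pair the equation with $\zeta^2u$, where $\zeta$ is a real cutoff, and put $a=\|(1+q^2)^{1/2}\zeta u\|$. The real and imaginary parts give
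\[
a^2\le C\|u\nabla\zeta\|\,\|\nabla(\zeta u)\|,\qquad \|\nabla(\zeta u)\|^2\le C(a^2+\|u\nabla\zeta\|^2),
\]
with $C$ depending on $V$ and $g$. Thus $a\le C\|u\nabla\zeta\|$, and removing the cutoff gives $u=0$.

The operator $\Gamma$ acts only on the noise and factorizes over disjoint time intervals. Therefore $M_t=M_{t,s}M_s$, the formulas (\ref{duh}) hold for $M$, and $\|OM_t\psi\|_\QQ=\|OU_t\psi\|_\QQ$ for every closed operator $O$ on ${\mathcal H}$. Each $M_{t,s}$ is an isometry into $L^2(\QQ;{\mathcal H})$. It follows that $\langle M_t\psi,M_t\chi\rangle$ is a $\QQ$-martingale, and that $\psi_t$ is a Markov process under $\PP_\psi$. From (\ref{smooth}) and (\ref{duh}),
\begin{equation}\label{close}
\|M_\delta\psi-M^0_\delta\psi\|_\QQ\le\kappa\sqrt\delta\,\|\psi\|\qquad(\delta\le1).
\end{equation}
For $\psi\in D(N)$, (\ref{reg}) shows that $\|NM^0_t\psi\|_\QQ$ is locally bounded, so $M_t^0\psi$ is a strong solution.

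\begin{lemma}\label{l1}
Let $\chi_t=M^0_t\psi+\int_0^tM^0_{t,r}f_r\,dr$, with $f$ progressively measurable and $b(t)=\|\psi\|+\int_0^t\|f_r\|_\QQ\,dr$ finite. Then $\chi$ has a norm continuous version, and $\|\chi_\vartheta\|_\QQ\le b(t)$ for every stopping time $\vartheta\le t$.
\end{lemma}

\noindent{\it Proof.} First let $\psi\in D(N)$ and let $f$ be simple with values in $D(N)$. Then $\chi$ is a continuous strong solution, and $\|\chi_t\|^2-2\,{\rm Re}\int_0^t\langle\chi_r,f_r\rangle dr$ is a local martingale. Since $\|\chi_r\|_\QQ\le b(r)$, we get $\|\chi_\vartheta\|_\QQ^2\le\|\psi\|^2+2\int_0^tbb'\,dr=b(t)^2$. Taking hitting times gives $\QQ(\sup_{r\le t}\|\chi_r\|\ge a)\le b(t)^2/a^2$. Approximations of general data therefore converge locally uniformly in probability. $\Box$

In particular $M_t\psi$ is continuous: take $f_r=-iV_2M_r\psi$.

\section{The spread of the wave function}

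Everything in this section applies also to two-component wave functions $\Psi=(a,b)\in{\mathcal H}\oplus{\mathcal H}$, with all operators acting componentwise. We shall need this in Sec.~5.

\subsection{Smooth forces: proof of Theorem \ref{t1}(a)}

Let $V_2=0$ and, at first, $\psi\in D(N)$. It\^o's formula in the triple $D(N)\subset D(N^{1/2})\subset{\mathcal H}$ \cite{kr} applies to symmetric polynomials $O$ of degree at most two in $q,p$. Under $\PP_\psi$ it gives
\[
d\langle O\rangle=\Big\langle i[H,O]-\tfrac12\sum_j[q_j,[q_j,O]]\Big\rangle dt+2\sum_j\Cov(O,q_j)\,dW^j,
\]
where $\Cov$ is the symmetrized quantum covariance. Put $X_{ij}=\Cov(q_i,q_j)$, $Y_{ij}=\Cov(p_i,q_j)$ and $c=\trace Y$. Write ${\mathcal D}$ for the drift and $|\cdot|$ for the Frobenius norm. Then
\begin{align}
{\mathcal D}\sigma_q^2&=2c-4|X|^2,\nonumber\\
{\mathcal D}c&=\sigma_p^2-\Cov(q,\nabla V)-4\,\trace(XY),\label{mom}\\
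{\mathcal D}\sigma_p^2&=n-2\,\Cov(p,\nabla V)-4|Y|^2,\nonumber
\end{align}
where covariances of vectors are summed over components. As $\nabla V$ is $K$-Lipschitz, its total variance is at most $K^2\sigma_q^2$. Hence
\begin{equation}\label{cs}
|\Cov(q,\nabla V)|\le K\sigma_q^2,\qquad|\Cov(p,\nabla V)|\le K\sigma_q\sigma_p,\qquad|c|\le\sigma_q\sigma_p .
\end{equation}

We use a functional with time-dependent weights, an idea borrowed from kinetic theory \cite{herau}:
\[
L_t=12t^2\sigma_q^2-6t^3c+t^4\sigma_p^2\;\ge\;\max\{3t^2\sigma_q^2,\ t^4\sigma_p^2/4\}.
\]
It vanishes at $t=0$, whatever the initial state. With $\hat X=tX$ and $\hat Y=t^2Y-3tX$, Eqs.~(\ref{mom}) give
\begin{align*}
{\mathcal D}L={}&42\,\trace\hat X-12|\hat X|^2+6\,\trace\hat Y-4|\hat Y|^2+nt^4\\
&-2t^3\sigma_p^2+6t^3\Cov(q,\nabla V)-2t^4\Cov(p,\nabla V).
\end{align*}
Let $t\le t_0=\min\{1,K^{-1/2}\}$. By (\ref{cs}), the second line is at most $(6Kt^2+K^2t^4/2)\,\trace\hat X\le6.5\,\trace\hat X$. Maximizing over $\hat X$ and $\hat Y$,
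\[
{\mathcal D}L\le n\left(\frac{48.5^2}{48}+\frac94+1\right)\le53\,n .
\]
Localization and Fatou's lemma give $\EE_\psi L_t\le53nt$, which implies (\ref{spread}) for $t\le t_0$.

For general $\psi$, approximate by vectors of $D(N)$. Along a subsequence the solutions at time $t$ converge $\QQ$-almost surely. The variances are lower semicontinuous, as one sees from $\sigma_q^2=\frac12\iint|x-y|^2|\psi(x)|^2|\psi(y)|^2dx\,dy$ and its analogue in momentum space. Fatou's lemma thus preserves the bounds. For $t>t_0$, apply the Markov property at time $t-t_0$. $\Box$

The powers of $K$ in (\ref{spread}) cannot be improved. For $V=-Kx^2/2$ in one dimension, Gaussian states obey (\ref{mom}) without noise. The stationary one has $c=2\sigma_q^4$ and $4c^2=1+2Kc$, so that $\sigma_q^2\ge K^{1/2}/2$ and $\sigma_p^2=(4c-K)\sigma_q^2\ge K^{3/2}/2$.

\subsection{Singular forces: proof of Theorem \ref{t1}(b)}

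The distance to a cone is homogeneous and 1-Lipschitz. For $\delta\le t_0$, Eq.~(\ref{close}), part (a) and Markov's inequality give
\[
\big(\EE_\psi\dist(\psi_\delta,{\mathcal S}_r)^2\big)^{1/2}=\big(\EE_\QQ\dist(M_\delta\psi,{\mathcal S}_r)^2\big)^{1/2}\le\kappa\sqrt\delta+\Big(\frac{230\,n}{\delta^3r}\Big)^{1/2}.
\]
Choose $\delta=t_0r^{-1/4}$ and use the Markov property at time $t-\delta$. $\Box$

For $z=(x,v)\in\RR^{2n}$, define the translation $(T_z\chi)(y)=e^{iv\cdot(y-x)}\chi(y-x)$. The next lemma replaces the compactness available in finite dimension.

\begin{lemma}\label{l2}
There is a compact set ${\mathcal K}$ of unit vectors in ${\mathcal H}\oplus{\mathcal H}$, depending only on $n,K,B,Z$, such that $\PP_\Psi(\Psi_1\in\bigcup_zT_z{\mathcal K})\ge1/2$ for every initial state $\Psi$.
\end{lemma}

\noindent{\it Proof.} By Theorem \ref{t1}(b), choose $r_j$, $j\ge1$, so that $\dist(\Psi_1,{\mathcal S}_{r_j})\ge4^{-j}$ has probability at most $2^{-j-1}$. With probability at least $1/2$ there are then $\chi_j\in{\mathcal S}_{r_j}$ with $\|\Psi_1-\chi_j\|<4^{-j}$ for all $j$. These satisfy $|\langle\chi_1,\chi_j\rangle|\ge7/16$. If $x_j$ is the mean position of $\chi_j$, then
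\[
|x_1-x_j|\,|\langle\chi_1,\chi_j\rangle|\le\|(q-x_1)\chi_1\|\|\chi_j\|+\|\chi_1\|\|(q-x_j)\chi_j\|\le2(\sqrt{r_1}+\sqrt{r_j}),
\]
and likewise for the momenta. Let $z$ be the phase space center of $\chi_1$. Then $T_z^{-1}\chi_j$ lies in a fixed compact set ${\mathcal B}_j=\{\chi:\|N^{1/2}\chi\|\le R_j\}$. Take for ${\mathcal K}$ the unit vectors at distance at most $4^{-j}$ from ${\mathcal B}_j$ for every $j$. This set is closed and totally bounded. $\Box$

\subsection{Weak forces}

Let again $V_2=0$, with initial state in $D(N)$. Following \cite{hz,b05}, consider $A=p-(1+i)q$ and
\[
\Delta=\|(A-\langle A\rangle)\psi\|^2=\sigma_p^2+2\sigma_q^2-2c-n .
\]
From (\ref{mom}),
\begin{equation}\label{delta}
{\mathcal D}\Delta=-2\Delta-|2X-1|^2-4|Y-X|^2+2\,\Cov(q-p,\nabla V).
\end{equation}
For $K\le1$ and $T\ge1$, Eqs.~(\ref{spread}) and (\ref{cs}) therefore give
\begin{equation}\label{delta2}
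\EE[\Delta_T]\le C_n(e^{-2T}+K).
\end{equation}

Passing from the variance of a non-self-adjoint operator to the state requires an argument \cite{bd}. Here $[A_i,A_j^*]=2\delta_{ij}$, so $\frac12(A-\langle A\rangle)^*\cdot(A-\langle A\rangle)$ is a number operator. Its kernel is spanned by a unit vector $g\in{\mathcal G}$, and its spectral gap yields
\begin{equation}\label{gap}
\|(1-|g\rangle\langle g|)\psi\|^2\le\Delta/2 .
\end{equation}
If $V=0$, then $e^{2t}\Delta_t$ is a supermartingale by (\ref{delta}). For every bounded stopping time $\vartheta\ge T\ge1$ we obtain
\begin{equation}\label{free}
\EE_\QQ\,\dist(M^0_\vartheta\psi,{\mathcal G})^2\le C_ne^{-2T}\|\psi\|^2\qquad(V_1=0).
\end{equation}
By Lemma \ref{l1} this extends to all $\psi\in{\mathcal H}$.

\subsection{Macroscopic objects}

Let the center of mass of a body of mass $m$ move in a potential whose Hessian is bounded by $k$. In physical units $K=k\tau^2/m$, and (\ref{spread}) becomes
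\begin{equation}\label{phys}
\EE[\sigma_q^2(t)]\le\frac{m_0}{m}\;\frac{18\,n}{\lambda_0\min\{t,\ \tau,\ \sqrt{m/k}\}} .
\end{equation}
This is the {\it amplification mechanism} in the presence of forces. The root mean square spread is at most $\ell$ from the time $18nm_0/(m\lambda_0\ell^2)$ onwards, provided this time does not exceed $\tau$ or $\sqrt{m/k}$.

With $\lambda_0=10^{-2}$ m$^{-2}$ sec$^{-1}$ one has $\tau\simeq4\times10^4$ sec. Take $m=1$ g, $n=3$ and $\sqrt{m/k}\ge10^{-3}$ sec. The root mean square spread is then below $3.1\times10^{-9}$ m at all times after the first millisecond, whatever the initial state, even if the classical motion is chaotic.

\section{The loss of memory}

We prove Theorem \ref{t2}. As in the finite-dimensional theory \cite{bfpp}, we follow the area spanned by two solutions. The square root of the determinant is concave on positive $2\times2$ matrices, and the Gram matrix of $M_t\psi,M_t\chi$ is a martingale. So $\|M_t\psi\wedge M_t\chi\|$ is a $\QQ$-supermartingale. For independent vectors $\psi,\chi$ put
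\[
F_t(\psi,\chi)=\frac{\EE_\QQ\|M_t\psi\wedge M_t\chi\|}{\|\psi\wedge\chi\|}\le1,\qquad f(t)=\sup_{\psi,\chi}F_t(\psi,\chi).
\]
The ratio $F_t$ depends only on the plane spanned by $\psi,\chi$, and is non-increasing in $t$. Conditioning gives $f(t+s)\le f(t)f(s)$. To prove (\ref{wedge}) it is thus enough to show that $f(2)<1$.

\subsection{What the noise reveals in a short time}

The following lemma recovers the Fourier transform of the position density from the statistics of $\xi$, uniformly over phase space.

\begin{lemma}\label{l3}
For every $k\in\RR^n$, $z\in\RR^{2n}$ and $0<\delta\le1$ there is a random variable $\zeta$ with $|\zeta|=e^{|k|^2/8\delta}$ and the following property. The form $b(\chi,\chi')=\EE_\QQ[\zeta\langle M_\delta T_z\chi,M_\delta T_z\chi'\rangle]$ has norm at most one, and for Schwartz functions
\[
|b(\chi,\chi')-\langle\chi,e^{ik\cdot q}\chi'\rangle|\le C\delta(1+|k|^2)\|N\chi\|\|N\chi'\| .
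\]
\end{lemma}

\noindent{\it Proof.} Put $h=k/2\delta$ and $\xi^\pm_t=\xi_t\pm ht$. For $F,F'\in L^2(\QQ,{\mathcal F}_\delta)$ we have
\begin{equation}\label{fw}
e^{|h|^2\delta/2}\,\EE_\QQ\big[e^{ih\cdot\xi_\delta}\,\overline F F'\big]=\EE_\QQ\big[\,\overline{(\Gamma F)(\xi^-)}\,(\Gamma F')(\xi^+)\big].
\end{equation}
Indeed, for $F=e(g)$ and $F'=e(g')$ both sides equal $\exp\int_0^\delta(\bar g\cdot g'+ih\cdot\bar g+ih\cdot g')\,dt$. Such vectors are total, and both sides are bounded forms. For the right side, boundedness follows from the Cauchy--Schwarz inequality with weights $e^{\pm h\cdot\xi_\delta/2}$ and the Cameron--Martin formula. By (\ref{MU}) and (\ref{fw}),
\begin{equation}\label{fw2}
e^{|k|^2/8\delta}\,\EE_\QQ\big[e^{ih\cdot\xi_\delta}\langle M_\delta T_z\chi,M_\delta T_z\chi'\rangle\big]=\EE_\QQ\big\langle U^{\xi^-}_\delta T_z\chi,\ U^{\xi^+}_\delta T_z\chi'\big\rangle .
\end{equation}
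The right side has norm at most one, by unitarity.

Let $z_t=(x_t,v_t)$ be the classical trajectory from $z$ in the potential $V_1$. Put
\[
\chi_t=e^{i\alpha^\eta_t}T_{z_t}\chi,\qquad\alpha_t^\eta=\int_0^t\big(\tfrac12|v_r|^2-V_1(x_r)-v_r\cdot\eta_r\big)dr .
\]
Direct differentiation gives $(H^\eta_t-i\partial_t)\chi_t=e^{i\alpha^\eta_t}T_{z_t}R_t\chi$, where
\[
R_t=\tfrac12(p+\eta_t)^2+\big[V_1(x_t+q)-V_1(x_t)-\nabla V_1(x_t)\cdot q\big]+V_2(x_t+q).
\]
The bracket is bounded by $Kq^2/2$. Hardy's inequality gives $\|V_2(x_t+q)\chi\|\le B\|\chi\|+2Z\|p\chi\|$. By Duhamel's formula, uniformly in $z$,
\[
\big\|U^\eta_\delta T_z\chi-e^{i\alpha^\eta_\delta}e^{i\eta_\delta\cdot q}T_{z_\delta}\chi\big\|\le C\|N\chi\|\int_0^\delta(1+|\eta_t|^2)\,dt .
\]
Insert this in (\ref{fw2}) with $\eta=\xi^\pm$. The expected error has the stated size. The main term is $e^{i\beta}\langle\chi,e^{ik\cdot q}\chi'\rangle$, where the phase $\beta=k\cdot x_\delta-2\int_0^\delta t\,v_t\cdot h\,dt$ is {\it not random}. Take $\zeta=\exp(|k|^2/8\delta+ih\cdot\xi_\delta-i\beta)$. $\Box$

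\subsection{Uniform contraction}

\begin{lemma}\label{l4}
For every compact set ${\mathcal K}'$ of orthonormal pairs there is $\theta<1$, depending only on ${\mathcal K}'$ and $n,K,B,Z$, such that $F_1(T_ze_1,T_ze_2)\le\theta$ for all $(e_1,e_2)\in{\mathcal K}'$ and all $z$.
\end{lemma}

\noindent{\it Proof.} Denote the traceless part of a $2\times2$ matrix by a superscript $\circ$. Let $S(k)_{ij}=\langle e_i,e^{ik\cdot q}e_j\rangle$. If $S(k)^\circ=0$ for all $k$, then $|e_1|^2=|e_2|^2$ and $\bar e_1e_2=0$ almost everywhere, which is impossible. By compactness there are $k_1,\dots,k_l$ and $\epsilon>0$ such that $\max_j\|S(k_j)^\circ\|\ge2\epsilon$ on ${\mathcal K}'$.

Cover ${\mathcal K}'$ by finitely many small balls centered at pairs of Schwartz functions. Both forms in Lemma \ref{l3} have norm at most one, so their difference tends to zero as $\delta\to0$, uniformly in $z$ and on ${\mathcal K}'$. Let $\Lambda$ be the Gram matrix of $M_\delta T_ze_1,M_\delta T_ze_2$. For one fixed small $\delta$ we thus have $\|\EE_\QQ[\zeta\Lambda^\circ]\|\ge\epsilon$ for at least one of the $k_j$. Consequently
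\[
\EE_\QQ\|\Lambda^\circ\|\ge\epsilon':=\epsilon\,\min_je^{-|k_j|^2/8\delta}>0 .
\]
The vector $(\|\Lambda^\circ\|,\sqrt{\det\Lambda})\in\RR^2$ has length $\frac12\trace\Lambda$, whose expectation is one. Its mean therefore has length at most one. Hence $F_1\le F_\delta=\EE_\QQ\sqrt{\det\Lambda}\le(1-\epsilon'^2)^{1/2}$. $\Box$

Now take {\it any} orthonormal pair $e_1,e_2$. Evolve $\Psi=(e_1,e_2)/\sqrt2$ and write $\Psi_1=(a,b)$. Since $\|a\|^2+\|b\|^2=1$, we have $2\|a\wedge b\|\le1$. Conditioning at time one and changing the measure gives
\begin{equation}\label{two}
F_2(e_1,e_2)=\EE_\Psi\big[\,2\|a\wedge b\|\,F_1(a,b)\big],
\end{equation}
where the integrand is zero if $a\wedge b=0$.

Let ${\mathcal K}'$ be the image under Gram--Schmidt orthonormalization of the pairs in ${\mathcal K}$ with $2\|a\wedge b\|\ge1/2$. This set is compact. On the event of Lemma \ref{l2}, the integrand in (\ref{two}) is at most $\max\{1/2,\theta\}$, by Lemma \ref{l4}. Elsewhere it is at most one. Thus
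\[
f(2)\le\tfrac12\big(1+\max\{1/2,\theta\}\big)<1,
\]
and (\ref{wedge}) is proved.

For the last claim of Theorem \ref{t2}, let $V_2=0$, $K\le1$, $e_1,e_2\in D(N)$, and write $\Psi_T=(a,b)$. The number $\|a\wedge b\|^2$ is the product of the two eigenvalues of $|a\rangle\langle a|+|b\rangle\langle b|$. These sum to one, and by (\ref{gap}) the smaller is at most $\Delta_T/2$. By (\ref{delta2}) and density,
\[
f(T)^2\le2\sup_\Psi\EE_\Psi[\Delta_T]\le2C_n(e^{-2T}+K).
\]
Given $\gamma<1$, first choose $T$ large and then $K$ small, so that $f(T)\le e^{-\gamma T}$. Submultiplicativity gives the claim. Since $K=k\tau^2/m$, a heavy body in a fixed smooth potential forgets its initial state at least at a rate close to $1/\tau$, the value for a free particle \cite{bdk}.

\subsection{The common asymptotic state}

Fix once and for all an orthonormal basis $(e_j)_{j\ge1}$. Let $\mu_t=\max_j2^{-j}\|M_te_j\|$. The maximum is attained, because the terms tend to zero uniformly in $t$, by Doob's inequality and the Borel--Cantelli lemma. Let $J$ be the first maximizing index and define
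\[
\Phi_t=M_te_J/\|M_te_J\|,
\]
with $\Phi_t=e_1$ if $\mu_t=0$. For any initial state $\psi$,
\[
\|\psi_t\wedge\Phi_t\|\le\frac{\|M_t\psi\|}{\mu_t}\,\Sigma_t,\qquad
\Sigma_t=\frac{\sum_j2^{-j}\|M_t\psi\wedge M_te_j\|}{\|M_t\psi\|^2}.
\]
Under $\PP_\psi$, $\Sigma_t$ is a non-negative supermartingale with mean at most $Ce^{-\gamma t}$. The maximal inequality, applied to its partial sums, gives $\PP_\psi(\sup_{t\ge l}\Sigma_t>e^{-\gamma'l})\le Ce^{-(\gamma-\gamma')l}$ for integer $l$. So $\Sigma_t=O(e^{-\gamma't})$ almost surely.

It remains to bound $\|M_t\psi\|/\mu_t$. Each ratio $\rho^j_t=\|M_te_j\|^2/\|M_t\psi\|^2$ is a non-negative $\PP_\psi$-supermartingale, and hence converges. Let $E$ be the event that all these ratios tend to zero along the integers. Under $\PP_{e_j}$ the reciprocal $1/\rho_t^j$ is a non-negative supermartingale, so $\PP_{e_j}(E)=0$.

Define $\PP_\chi$ also for unnormalized $\chi$, with total mass $\|\chi\|^2$. For an event $E'$ in some ${\mathcal F}_t$, the map $\chi\mapsto\PP_\chi(E')^{1/2}$ is a seminorm bounded by $\|\chi\|$. By the monotone class theorem the same holds for $E$. This seminorm vanishes on a basis, so $\PP_\psi(E)=0$. Almost surely, then, some $\rho_t^j$ has a positive limit, and $\limsup_t\|M_t\psi\|/\mu_t<\infty$. This proves (\ref{univ}) and completes the proof of Theorem \ref{t2}. $\Box$

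\section{Atoms and molecules}

We prove Theorem \ref{t3}. Now $V_1=0$, $B=0$, and $U^0$ is the free evolution. In the unitary picture the potential is shaken at random. Ionization by randomly varying one-body short-range potentials was studied in \cite{pil,bsof}. Our argument uses a feature of the present noise: distances grow like $t^{3/2}$, so that even the Coulomb potential is integrable in time.

For a standard Gaussian vector $y\in\RR^3$ one has $\EE|b+\sigma y|^{-2}\le\EE|\sigma y|^{-2}=\sigma^{-2}$. Suppose that the shift $I_t$ in (\ref{shift}) is a centered Gaussian with covariance $\sigma^2$ times the identity. Then
\begin{equation}\label{gauss}
\big(\EE\|wU_t^0\chi\|^2\big)^{1/2}\le Z\|\chi\|/\sigma .
\end{equation}
Under $\QQ$ we have $\sigma^2=t^3/3$, and hence
\begin{equation}\label{nu}
\nu_t(\chi):=\|wU^0_t\chi\|_\QQ\le\beta_t\|\chi\|,\qquad\beta_t=\sqrt3\,Z\,t^{-3/2}.
\end{equation}
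We must transfer this decay to $U$, although $V$ is not small and may have bound states.

\subsection{Escape}

\begin{lemma}\label{l5}
As $T\to\infty$ along the integers,
\[
\varepsilon(T):=\sup_{\|\psi\|=1}\int_0^\infty\|wU^0_{T+s,T}U_T\psi\|_\QQ\,ds\longrightarrow0 .
\]
\end{lemma}

\noindent{\it Proof.} The range $s\le\delta$ contributes at most $\kappa\sqrt\delta$, by (\ref{smooth}). On the rest the integrand is dominated by $\beta_s$. It suffices therefore to show that $\sup_\psi\EE_\QQ[\nu_s(U_T\psi)^2]\to0$ for each fixed $s>0$.

The idea is that one strong kick, placed at random in a long stretch of noise, hardly changes its law. Let $h$ be a centered Gaussian vector with covariance $L^2$ times the identity, independent of $\xi$. For $j=0,\dots,T-1$, let $\QQ_j$ be the law of $\xi_t+h\min\{(t-j)_+,1\}$. By the Cameron--Martin formula, $D_j=d\QQ_j/d\QQ$ is a fixed function of $\xi_{j+1}-\xi_j$. Under $\QQ$ the $D_j$ are thus independent and identically distributed, with mean one.

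Under $\QQ_j$, the shift $\int_j^{j+u}(\xi_r-\xi_j)\,dr$ is a centered Gaussian, independent of ${\mathcal F}_j$, with variance per component
\[
\sigma_L(u)^2=\frac{u^3}3+L^2\Big(\int_0^u\min\{r,1\}\,dr\Big)^2 .
\]
The second formula in (\ref{duh}), together with (\ref{smooth}) and (\ref{gauss}), gives
\[
\|U_T\psi-U^0_{T,j}U_j\psi\|_{\QQ_j}\le\epsilon_L:=\inf_{0<\delta\le1}\Big(\kappa\sqrt\delta+Z\int_\delta^\infty\frac{du}{\sigma_L(u)}\Big).
\]
By dominated convergence, $\epsilon_L\to0$ as $L\to\infty$. After time $T$ the increments have the Wiener law also under $\QQ_j$, so
\[
\big(\EE_{\QQ_j}\nu_s(U^0_{T,j}U_j\psi)^2\big)^{1/2}=\|wU^0_{T+s,j}U_j\psi\|_{\QQ_j}\le\frac Z{\sigma_L(1)}\le\frac{2Z}L .
\]
As $\nu_s$ is a seminorm, $\EE_{\QQ_j}\nu_s(U_T\psi)^2\le(\beta_s\epsilon_L+2Z/L)^2$. By unitarity, $\nu_s(U_T\psi)\le\beta_s$ for every path. Averaging over $j$, we find
\[
\EE_\QQ\,\nu_s(U_T\psi)^2\le\Big(\beta_s\epsilon_L+\frac{2Z}L\Big)^2+\beta_s^2\,\EE_\QQ\Big|1-\frac1T\sum_{j<T}D_j\Big| .
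\]
The right side does not depend on $\psi$. Let $T\to\infty$, using the law of large numbers in $L^1$, and then let $L\to\infty$. $\Box$

\subsection{The rate of break-up}

Define
\[
a(t)=\sup_{\|\psi\|=1}\Big(\int_t^{t+1}\|wU_r\psi\|_\QQ^2\,dr\Big)^{1/2}\le\kappa .
\]
Fix an integer $T\ge1$. For $r\ge T$, (\ref{duh}) gives
\[
U_r\psi=U^0_{r,T}U_T\psi-i\int_T^rU_{r,s}f_s\,ds,\qquad f_s=VU^0_{s,T}U_T\psi .
\]
Here $\int_T^\infty\|f_s\|_\QQ\,ds\le\varepsilon(T)$ and $\|f_s\|_\QQ\le\beta_{s-T}$. The operator $U_{r,s}$ is independent of $f_s$ and has the law of $U_{r-s}$. For $t\ge4T$, Minkowski's inequality therefore yields
\begin{equation}\label{ren}
\Big(\int_t^{t+1}\|wU_r\psi\|_\QQ^2\,dr\Big)^{1/2}\le\beta_{t-T}+\int_T^{t+1}\|f_s\|_\QQ\;a\big((t-s)_+\big)\,ds .
\end{equation}
For $s\ge t/2$ we have $\beta_{s-T}\le C_1(1+t)^{-3/2}$, where $C_1=5^{3/2}\sqrt3\,Z$ does not depend on $T$.

Fix $\bar t$ and put $A_*=\sup_{t\le\bar t}(1+t)^{3/2}a(t)$, which is finite. Given $R>0$, split the integral in (\ref{ren}) into three ranges: $s\le t/2$; $s>t/2$ with $t-s\le R$; and $s>t/2$ with $t-s>R$. For $4T\le t\le\bar t$ this gives
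\[
(1+t)^{3/2}a(t)\le C_1+2^{3/2}\varepsilon(T)A_*+C_1\kappa(R+1)+2C_1R^{-1/2}A_* .
\]
By Lemma \ref{l5} we can choose $T$ and $R$ so that the coefficients of $A_*$ add up to at most $1/2$. For $t<4T$ use $a\le\kappa$. Then $A_*\le C$ independently of $\bar t$, that is,
\begin{equation}\label{adecay}
a(t)\le C(1+t)^{-3/2}.
\end{equation}
Since $\EE_\psi\|w\psi_r\|^2=\|wM_r\psi\|_\QQ^2=\|wU_r\psi\|_\QQ^2$, this is the first bound in (\ref{ion}). In particular, the time-averaged probability of finding two charges within any fixed distance is $O(t^{-3})$.

\subsection{Convergence to a Gaussian}

Let $t\ge3$ and $s=t-\frac32\log t$, so that $s\ge t/3$ and $t-s\ge1$. For $r\ge s$,
\[
\phi_r=M^0_{r,s}\phi_s-i\int_s^rM^0_{r,u}V\phi_u\,du .
\]
Evaluate this at a stopping time $\vartheta\in[t,t+1]$. Apply (\ref{free}), conditionally on ${\mathcal F}_s$, to the first term. Apply Lemma \ref{l1} and (\ref{adecay}) to the second. We get
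\[
\big(\EE_\psi\dist(\psi_\vartheta,{\mathcal G})^2\big)^{1/2}
=\big(\EE_\QQ\dist(\phi_\vartheta,{\mathcal G})^2\big)^{1/2}
\le Ce^{-(t-s)}+\int_s^{t+1}\|w\phi_u\|_\QQ\,du\le\frac{C\log t}{t^{3/2}} .
\]
The choice $\vartheta=t$ gives the second bound in (\ref{ion}).

Finally, let $\vartheta$ be the first time in $[t,t+1]$ at which the distance is at least $t^{-\alpha}$, or $t+1$ if there is none. Then
\[
\PP_\psi\Big(\sup_{t\le r\le t+1}\dist(\psi_r,{\mathcal G})\ge t^{-\alpha}\Big)\le Ct^{2\alpha-3}\log^2t .
\]
For $\alpha<1$ this is summable over the integers. The Borel--Cantelli lemma completes the proof of Theorem \ref{t3}. $\Box$

Every element of ${\mathcal G}$ is a product of one-particle Gaussians. In the QMUPL model, the hydrogen atom and every other finite Coulomb system thus end up as a collection of unentangled wave packets of fixed shape.

\section{Open questions}

Theorems \ref{t1}--\ref{t3} answer the large time questions of \cite{bassi} for two classes of Hamiltonians, which together contain the three systems singled out there: the free particle, the oscillator and the hydrogen atom. They leave several problems open.

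\subsection{Rates}

The constants in Theorem \ref{t1}(a) are explicit. For strong or singular forces, on the other hand, $\gamma$ comes from a compactness argument. We have also not evaluated the constant in Theorem \ref{t3}, which therefore gives no lifetime for real atoms. Nor do we claim that the rate of approach to ${\mathcal G}$ is optimal.

\subsection{More general forces}

For singular potentials we control the distance in norm from states of bounded spread, and not the variances themselves. Potentials growing faster than quadratically are not covered, nor are Coulomb systems in a confining trap. In class (L) we have shown that the asymptotic state is common to all initial conditions, but we have not determined when its shape becomes deterministic.

\end{document}
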